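# On the image of the Baez–Dolan center for weak $n$-categories

Claude

*Autonomous unpublished manuscript*

The periodic table of Baez and Dolan [BD1], [BD2] has the $k$-uply monoidal $n$-categories in row $k$ and column $n$. They proposed two ways of passing from one row to the next. The first is stabilization. Simpson [Si] proved, in Tamsamani's theory, that the required deloopings exist once $k\ge n+2$. The full stabilization hypothesis is now a theorem [HA], [GH], and there are Freudenthal theorems outside the stable range [Hei], [Ge].

The second way is the *generalized center*, written down for Tamsamani's $n$-categories in [Si, 3.3]. One views a $k$-uply monoidal $n$-category $B$ as an $(n+k)$-category, and takes the $k$-fold loops on its $(n+k)$-category of endofunctors, based at the identity. The result $Z(B)$ is $(k+1)$-uply monoidal. For $k=n=1$ it is the Drinfeld center. Its linear analogue is Hochschild cohomology, where the existence of the extra monoidal direction is Deligne's conjecture, extended to all $k$ by Kontsevich [Ko] and proved for example in [HA], [Fr], [Th].

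These results leave two questions. Is the $(k+1)$-uply monoidal structure all the structure that a center has? And which entries of the table are centers? Among braided fusion categories, the failure to be the center of a fusion category is measured by the Witt group [DMNO]. Particular non-centers become centers when one leaves that setting [Hen], [KZ]. Natural operations on Hochschild cochains are studied in [BM], and centers of bicategories in [MS]. I know of no earlier general answer, even for $k=n=1$.

We answer both questions. Throughout, $k,n\ge1$, and "$n$-category" has either of two meanings: weak $n$-category (the *finite case*) or $(\infty,n)$-category. Let $E$ be the little $k$-discs operad $E_k$, with its spaces $n$-truncated in the finite case, and put
$$G=\Omega^{k+1}\mathrm{Aut}(E).$$

**Theorem 1.** *There is a monad $A\mapsto A^\sharp$ on $(k+1)$-uply monoidal $n$-categories, with $A^\sharp\simeq A\times G$ as $k$-uply monoidal $n$-categories, which has the following property. A $(k+1)$-uply monoidal $n$-category is the center of a $k$-uply monoidal $n$-category if and only if it admits a structure of $\sharp$-algebra.*

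Thus a center carries exactly one further piece of structure, which comes from the symmetries of the operad. Whether this structure is a restriction depends on the row.

**Theorem 2.**

*(a) If $k\le2$, or if $n\le k$ in the finite case, then every $(k+1)$-uply monoidal $n$-category is the center of a $k$-uply monoidal $n$-category.*

*(b) For each $k\ge3$ there is a $(k+1)$-uply monoidal $(\infty,1)$-category which is not the center of any $k$-uply monoidal $(\infty,n)$-category. In the finite case there is a non-center whenever $k\ge3$ and $n\ge3k-2$.*

So every braided monoidal category is a Drinfeld center, and the same is true in every column. On the other hand some $4$-uply monoidal $7$-category is not a center. The obstruction in (b) is detected by the $J$-homomorphism. We also obtain the converse to Deligne's conjecture in its stable form.

**Theorem 3.** *Every $E_2$-ring spectrum is the Hochschild cohomology of a small stable $\infty$-category.*

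The method is to realize $A$ first as the center of a whole diagram of $k$-uply monoidal $n$-categories. The diagram of everything on which $A$ acts has center $A^\sharp$; this is a form of Lawvere's structure–semantics adjunction [La]. We then pack an arbitrary diagram into one object, by a categorical version of the semilattice sums of Płonka [Pl]. That introduces unwanted central objects. We remove them using a $k$-uply monoidal category on the edge of the stable range, where being central is a property and not a structure.

Loop spaces such as $G$ occur in embedding calculus [DH], [BW]. Their appearance here is analogous to the action of Kontsevich's graph complex on polyvector fields [Wi].

The $n$-categories that we construct are large, and we make no claim that they have duals. Nor do we claim that a groupoid is the center of a groupoid. For $k\ge3$ and $k<n<3k-2$, Theorem 1 applies, but I have not decided whether non-centers exist.

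Section 1 recalls what is needed about $n$-categories and centralizers. Section 2 proves Theorem 1. Section 3 contains the examples, which give Theorems 2 and 3.

## 1. Preliminary remarks

### 1.1 $n$-categories

**1.1.1.** Let $\mathcal V$ be the $\infty$-category of $n$-categories, in either sense. In the finite case it is the one presented by Tamsamani's definition [Ta], [Ha], and it is a full subcategory of the $(\infty,n)$-categories. The groupoids in $\mathcal V$ are the $n$-types in the finite case, and all spaces otherwise. Limits, colimits and mapping spaces are always homotopical. We write $C^\simeq$ for the maximal subgroupoid of $C$, and $[1]$ for the poset $\{0<1\}$.

**1.1.2.** We use the following standard facts.

(a) $\mathcal V$ is compactly generated and cartesian closed, with internal hom $\mathrm{Fun}$. Joyal's category $\Theta_n$ is dense in $\mathcal V$. Between finite products and coproducts of objects of $\Theta_n$, the mapping spaces are the sets of strict functors. See [Re], [BS].

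(b) A cell of $\mathrm{Fun}(C,D)$ is invertible if its components at the objects of $C$ are invertible.

(c) Diagrams of $(\infty,n)$-categories on an $(\infty,1)$-category $\Lambda$ are equivalent to cocartesian fibrations over $\Lambda$, with the functors that preserve cocartesian arrows. This equivalence is compatible with products and base change [Nu]. If $\Lambda$ is a poset or an $n$-type and the fibres are weak $n$-categories, so is the total category.

(d) Every small $\infty$-category is a localization of a poset [BK], [Ke].

**1.1.3.** When $\Lambda$ is a space, every functor to $\Lambda$ is a cocartesian fibration. So (c) gives the following form of descent. Suppose $P_\bullet\to N_\bullet$ is a map of simplicial $(\infty,n)$-categories, the $N_j$ are spaces, and the map is *cartesian*: every simplicial operator gives a pullback square. Then
$$P_0\simeq|P_\bullet|\times_{|N_\bullet|}N_0 .$$

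### 1.2 Monoidal structures

**1.2.1.** Let $\mathcal O$ be the $\infty$-category of $E_k$-algebras in $\mathcal V$, that is, of $k$-uply monoidal $n$-categories. It is compactly generated and has the zero object $*$. Its limits and sifted colimits are computed in $\mathcal V$.

We give $\mathcal O$ the cartesian monoidal structure. By Dunn additivity [HA, 5.1.2.2], the category $\mathrm{Alg}(\mathcal O)$ of monoids in $\mathcal O$ is that of $(k+1)$-uply monoidal $n$-categories. This identification comes from taking products of embeddings, and is equivariant for $O(k)\subset O(k+1)$.

**1.2.2.** The delooping functor $\mathbf B^k$ embeds $\mathcal O$ fully faithfully in the pointed $(n+k)$-categories, with image the $(k-1)$-connected ones. It preserves products. Its right adjoint $\Omega^k$ takes $k$-fold endomorphisms of the base point [GH, §6.3].

In the finite case with $k\ge n+2$, the stabilization theorem says that the objects of $\mathcal O$ are symmetric monoidal. Finite products in $\mathcal O$ are then also coproducts.

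**1.2.3.** Let $\Lambda$ be a poset with finite joins and least element $0$, regarded as a commutative monoid in $\mathcal V$. The join $\Lambda^m\to\Lambda$ is left adjoint to the diagonal. Hence Day convolution on $\mathrm{Fun}(\Lambda,\mathcal V)$ is the pointwise product.

By 1.1.2(c), a diagram $T:\Lambda\to\mathcal O$ is therefore the same as a map $\int T\to\Lambda$ in $\mathcal O$ which is a cocartesian fibration, and for which the tensor product preserves cocartesian arrows. Maps of diagrams are the maps in $\mathcal O$ over $\Lambda$ that preserve cocartesian arrows.

The objects of $\int T$ are the pairs $(\lambda,x)$ with $x\in T(\lambda)$. To multiply $(\lambda,x)$ and $(\mu,y)$, one carries $x$ and $y$ to $T(\lambda\vee\mu)$ and multiplies there. For $X\in\mathcal O$ we have $\int(X\times T)=X\times\int T$.

### 1.3 Centralizers

**1.3.1.** The *centralizer* of a map $f:C\to D$ in $\mathcal O$ is
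$$\mathfrak z(f)=\Omega^k\big(\mathrm{Fun}(\mathbf B^kC,\mathbf B^kD),\,\mathbf B^kf\big).$$
By 1.2.2 it has the universal property
$$\mathrm{Map}_{\mathcal O}(X,\mathfrak z(f))=\mathrm{Map}_{\mathcal O_{C/}}(X\times C,D).$$
In particular it preserves limits in the variable $D\in\mathcal O_{C/}$.

**1.3.2.** Evaluation at the base point gives a map $\mathfrak z(f)\to D$. By 1.1.2(b), the fibre of $\mathrm{Fun}(\mathbf B^kC,\mathbf B^kD)\to\mathbf B^kD$ over the base point is a groupoid. It is therefore the space $\mathrm{Map}_{\mathcal O}(C,D)$. Taking $\Omega^k$ gives a fibre sequence
$$\Omega^k\big(\mathrm{Map}_{\mathcal O}(C,D),f\big)\longrightarrow\mathfrak z(f)\longrightarrow D .$$

**1.3.3.** The *center* of $B\in\mathcal O$ is $Z(B)=\mathfrak z(\mathrm{id}_B)$. Composition of endofunctors makes it an object of $\mathrm{Alg}(\mathcal O)$. This is the construction of [Si, 3.3], and it depends only on the *unpointed* $(n+k)$-category $\mathbf B^kB$. It is also the universal monoid in $\mathcal O$ acting on $B$ [HA, 5.3.1].

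**1.3.4.** All of this extends to a map $f:C\to D$ of diagrams $I\to\mathcal O$, with $I$ small. The same universal property is satisfied by the limit of the $\mathfrak z(C_i\to D_j)$ over the twisted arrow category of $I$. We call this limit $\mathfrak z(f)$. The sequence of 1.3.2 becomes
$$\Omega^k\big(\mathrm{Nat}(C,D),f\big)\longrightarrow\mathfrak z(f)\longrightarrow\lim_ID .$$
The *center of a diagram* $T$ is $Z(T)=\mathfrak z(\mathrm{id}_T)$. It is the universal monoid in $\mathcal O$ acting on all the $T_i$ compatibly with the maps between them.

## 2. Realization

### 2.1 The universal center

**2.1.1.** Let $\mathcal E$ be the $\infty$-category of endofunctors $\Phi$ of $\mathcal O$ which preserve filtered colimits, equipped with a map $\mathrm{id}\to\Phi$. Such a functor is determined by its restriction to the small category $\mathcal O^\omega$ of compact objects. The category $\mathcal E$ is monoidal under composition, and its monoids are the finitary monads on $\mathcal O$.

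There is a monoidal functor
$$L:\mathcal O\to\mathcal E,\qquad (LX)(C)=X\times C .$$
By 1.3.4, applied with $I=\mathcal O^\omega$, it has the right adjoint
$$R\Phi=\mathfrak z(\mathrm{id}\to\Phi).$$
For $X\in\mathcal O$, let $\underline X\in\mathcal E$ be the constant functor, with the zero map from $\mathrm{id}$. We call $R(\mathrm{id})$ the *universal center*.

**2.1.2. Lemma.** *We have $R\underline X\simeq X$ and $R(\mathrm{id})\simeq\Omega^k\mathrm{Aut}(\mathrm{id}_{\mathcal O})$. Moreover $RLX\simeq X\times R(\mathrm{id})$, naturally in $X$, and the unit $X\to RLX$ is the inclusion of the first factor.*

*Proof.* Since $*$ is terminal in $\mathcal O^\omega$, a natural map $Y\times C\to X$ is the same as a map $Y\to X$. The condition of being under $\mathrm{id}$ is then a contractible choice. This gives the first formula.

Since $*$ is also initial, the limit of the inclusion $\mathcal O^\omega\to\mathcal O$ is $*$. The second formula then follows from the fibre sequence in 1.3.4.

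Finally $LX=\underline X\times\mathrm{id}$ in $\mathcal E$, and $R$ preserves products. ///

**2.1.3. Proposition.** *The universal center is $G=\Omega^{k+1}\mathrm{Aut}(E)$.*

*Proof.* Call an endofunctor of $\mathcal V$ *analytic* if it has the form
$$Q(X)=\coprod_m\big(P(m)\times X^m\big)_{h\Sigma_m},$$
where the $P(m)$ are groupoids in $\mathcal V$. The monad $\mathsf T$ of the forgetful functor $U:\mathcal O\to\mathcal V$ is analytic, with $P=E$. We claim that evaluation on the tautological $m$-tuple is an equivalence
$$\mathrm{Nat}(X^m,Q)\simeq Q(\{1,\dots,m\}).\tag{1}$$

First take $Q(X)=X$. The coproduct is left adjoint to the diagonal. So a natural map $X^m\to X$ is the same as a map $\prod X_i\to\coprod X_i$, natural in $m$ separate variables. The product preserves colimits in each variable, so we may restrict to $X_i\in\Theta_n$. There the maps form sets, by 1.1.2(a).

Taking all $X_i=*$ selects an index $i$. By naturality and connectedness the map lands in $X_i$, and it is the projection on objects. Every $j$-cell of the product is the image of the diagonal cell of a product of $j$-globes. For $j\ge1$, a $j$-cell of the $j$-globe is determined by its source and target. By induction on $j$ the map is the projection. This proves (1) for $Q(X)=X$.

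In general, $Q(X)\to Q(*)$ is a map to a groupoid whose fibres are powers of $X$. Natural maps from $X^m$ to the constant functor $Q(*)$ form the space $Q(*)$. So (1) follows fibre by fibre.

Formula (1) also holds for analytic functors on spaces and on $n$-types, by the Yoneda lemma. Every analytic functor is a colimit of functors $X^m$. Hence restriction to groupoids is fully faithful on analytic functors, and it respects composition. So $\mathsf T$ has the same automorphisms as the monad on spaces associated with $E$. These are the automorphisms of the operad $E$, by the equivalence between $\infty$-operads and analytic monads [GHK].

By monadicity, the fibre over $U$ of the map $\mathrm{Aut}(\mathcal O)\to\mathrm{Fun}(\mathcal O,\mathcal V)^\simeq$ given by $\Phi\mapsto U\Phi$ is $\mathrm{Aut}(\mathsf T)$. By (1), $\mathrm{Nat}(U,U)=\mathrm{Nat}(\mathrm{id},\mathsf T)=\mathsf T(*)$. Here the component of the identity is $E(1)\simeq*$. Thus the component of $U$ in $\mathrm{Fun}(\mathcal O,\mathcal V)^\simeq$ is contractible, and
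$$\mathrm{Aut}(\mathrm{id}_{\mathcal O})=\Omega\,\mathrm{Aut}(\mathcal O)\simeq\Omega\,\mathrm{Aut}(\mathsf T)\simeq\Omega\,\mathrm{Aut}(E).$$
Now apply 2.1.2. ///

### 2.2 The monad $\sharp$

**2.2.1.** Since $L$ is monoidal, $R$ is lax monoidal. The adjunction therefore lifts to one between $\mathrm{Alg}(\mathcal O)$ and the finitary monads on $\mathcal O$. Define
$$A^\sharp=RL(A).$$
This is a monad on $\mathrm{Alg}(\mathcal O)$. By 2.1.2 and 2.1.3, the object of $\mathcal O$ underlying $A^\sharp$ is $A\times G$. For every finitary monad $M$, the monoid $RM$ is a $\sharp$-algebra.

**2.2.2. Lemma.** *The center of any $B\in\mathcal O$ has the form $RM$ for a finitary monad $M$. Conversely, for any finitary monad $M$, the monoid $RM$ is the center of a small nonempty diagram.*

*Proof.* Finitary endofunctors of $\mathcal O$ form a presentable category, and evaluation at $B$ preserves colimits. So $B$ has an endomorphism object $M_B$ [HA, 4.7.1]. This is a finitary monad such that monad maps $M\to M_B$ are the $M$-algebra structures on $B$. Thus
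$$\mathrm{Map}(A,RM_B)=\mathrm{Map}(LA,M_B)$$
is the space of actions of $A$ on $B$. By 1.3.3, $RM_B\simeq Z(B)$.

Conversely, let $U_M$ be the forgetful functor from $M$-algebras to $\mathcal O$. The category of $M$-algebras is compactly generated, and $U_M$ preserves filtered colimits. Let $T$ be the restriction of $U_M$ to the compact objects. For $X\in\mathcal O$, passing to mates under the free–forgetful adjunction gives
$$\mathrm{Map}(X,Z(T))=\mathrm{Map}_{U_M/}(X\times U_M,U_M)=\mathrm{Map}_{\mathcal E}(LX,M)=\mathrm{Map}(X,RM).$$
The resulting equivalence $RM\to Z(T)$ is the map of monoids given by the action of $RM$ on $U_M$ through the counit $LRM\to M$. ///

**2.2.3. Proposition.** *Every $\sharp$-algebra $A$ is equivalent, in $\mathrm{Alg}(\mathcal O)$, to $RM$ for some finitary monad $M$.*

*Proof.* Write $\sharp^jA$ for the $j$-fold iterate. Form the bar resolution
$$M_\bullet=L(\sharp^\bullet A).$$
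This is a simplicial object in monads which preserve sifted colimits. Its realization $M$ is again such a monad, and is computed pointwise on underlying $n$-categories [HA, 3.2.3].

The simplicial object $RM_\bullet=\sharp^{\bullet+1}A$ is split, with colimit $A$. So it suffices to show that
$$|RM_\bullet|\longrightarrow RM\tag{2}$$
is an equivalence.

Apply the same bar resolution to the terminal $\sharp$-algebra $*$, and evaluate it at $*\in\mathcal O$. This gives a simplicial object $N_\bullet$ of $\mathcal O$ with $N_j\simeq G^j$. The maps $A\to*$ and $C\to*$ induce a simplicial map $M_\bullet\to\underline{N_\bullet}$ in $\mathcal E$. By 2.1.2, its value in degree $j$ at $C$ is the projection
$$M_j(C)=A\times G^j\times C\longrightarrow G^j .$$

We claim that this simplicial map is cartesian. The iterated degeneracy $M_0\to M_j$ is induced by the iterated unit $A\to\sharp^jA$. By 2.1.2 it identifies $M_0(C)$ with the fibre over the unit of $N_j$. By two-out-of-three, every simplicial operator then induces an equivalence on the fibres over the units.

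Any point $g\in N_j$ lifts to an invertible object of $M_j(C)$, because $G$ is grouplike. Tensoring with this lift identifies the fibre over $g$ with the fibre over the unit. The simplicial operators are monoidal, so they respect these identifications. Hence they induce equivalences on all fibres. Since the $N_j$ are spaces, this proves the claim.

The functor $R$ preserves pullbacks and sends $\underline{N_j}$ to $N_j$. So $RM_\bullet\to N_\bullet$ is also cartesian.

Let $K$ be the space $|N_\bullet|$. It is connected, since $N_0=*$. Applying 1.1.3 to $RM_\bullet\to N_\bullet$ in the case $A=*$ shows that $\Omega K\simeq G$. In the finite case $G$ is $(n-1)$-truncated, so $K$ is an $n$-type. Hence, by 1.1.2(c), all the realizations in question already lie in $\mathcal V$.

By 1.1.3 we have fibre sequences
$$M_0\to M\to\underline K,\qquad RM_0\to|RM_\bullet|\to K .$$
Applying $R$ to the first gives a fibre sequence $RM_0\to RM\to K$. So (2) is a map over the connected space $K$ which is an equivalence on the fibre. It is therefore an equivalence. ///

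### 2.3 The main construction

It remains to pass from diagrams to single objects.

**2.3.1. Theorem.** *For every small nonempty diagram $T:I\to\mathcal O$, there is an object $B'\in\mathcal O$ with $Z(B')\simeq Z(T)$ in $\mathrm{Alg}(\mathcal O)$.*

The proof occupies the rest of this subsection.

**2.3.2.** In the finite case with $k\ge n+2$, products are coproducts by 1.2.2. The universal property then gives $Z(B)=B$ for every $B$. So $B'=Z(T)$ will do. From now on we assume $n\ge k-1$ in the finite case.

**2.3.3.** We first change the indexing category. By 1.1.2(d), choose a poset $P$ and a localization $P\to I$. Restriction from $I$ to $P$ is fully faithful on diagrams and preserves products. So it does not change the center.

Let $\Lambda$ be the set of upward closed subsets of $P$, ordered by reverse inclusion. It has finite joins, given by intersection. Its least element $0$ is $P$, and it has other elements because $P$ is nonempty. The map $p\mapsto P_{\ge p}$ embeds $P$ as a full subposet of $\Lambda$.

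Let $\widehat T$ be the right Kan extension of $T$ to $\Lambda$. Its restriction to $P$ is $T$. By adjunction,
$$\mathrm{Map}_{\widehat T/}(X\times\widehat T,\widehat T)=\mathrm{Map}_{T/}(X\times T,T).$$
So $Z(\widehat T)=Z(T)$, and we may assume that $I=\Lambda$.

Put $B=\int T$, as in 1.2.3. Let $B\to[1]$ be the map which sends the fibre over $0\in\Lambda$ to $0$ and everything else to $1$. It is a map in $\mathcal O$, where $[1]$ is monoidal under the maximum.

**2.3.4. Lemma.** *The action of $Z(T)$ on $B$ identifies $Z(T)$ with the fibre over $0$ of the composite $Z(B)\to B\to[1]$.*

*Proof.* A map from $X$ to this fibre is a map $g:X\times B\to B$ under $B$ such that every $g(x,1)$ lies over $0\in\Lambda$. Since $g$ is monoidal,
$$g(x,b)\simeq g(x,1)\otimes b .$$
Hence $g$ is a map over the poset $\Lambda$. It preserves cocartesian arrows, because tensoring with an object does.

Conversely, any map under $B$ and over $\Lambda$ sends each $(x,1)$ to an object over $0$. By 1.2.3, the space of the maps $g$ is therefore $\mathrm{Map}_{T/}(X\times T,T)$. ///

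**2.3.5.** There are also central objects of $B$ over $1$, such as the units of the other fibres. We remove them as follows.

Let $F_0$ be the $E_k$-monoidal envelope of the operad $E_k$ [HA, 2.2.4]. This is the $\infty$-category of finite unions of disjoint discs in $\mathbf R^k$, with morphisms given by embeddings over $\mathbf R^k$ up to isotopy. It has three properties that we need.

- Its unit $\emptyset$ is initial, and receives no arrow from any other object.
- The object $\omega$ consisting of a single disc is terminal.
- Its maximal subgroupoid is the free algebra $\coprod_mE_k(m)_{h\Sigma_m}$.

For $k=1$, put $F=F_0$. This is the category of finite ordered sets. For $k\ge2$, obtain $F$ from $F_0$ by $(k-2)$-truncating the mapping spaces. Then $F^\simeq$ is the $(k-1)$-truncation of $F_0^\simeq$, and the first two properties persist.

By the assumption in 2.3.2, $F$ belongs to $\mathcal O$. For every $C\in\mathcal O$ the space $\mathrm{Map}_{\mathcal O}(C,F)$ is $(k-1)$-truncated. For $k=1$ this is because $F$ has no non-identity isomorphisms.

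**2.3.6. Lemma.** *If the arrow $\emptyset\to\omega$ is in the image of a map $f:C\to F$ in $\mathcal O$, then $\mathfrak z(f)\simeq*$.*

*Proof.* Suppose that an object of $\mathfrak z(f)$ lies over an object $z\in F$ with $m$ discs. We show that $m=0$.

For $k=1$, there is an isomorphism $z\otimes f(c)\cong f(c)\otimes z$, natural in $c$. Its components are identities. Apply naturality to $\emptyset\to\omega$. It says that the two injections $\{1,\dots,m\}\to\{1,\dots,m+1\}$ which omit the last and the first element are equal. So $m=0$.

For $k\ge2$, take a map $X\times C\to F$ under $C$, an object $x\in X$ mapping to $z$, and an object $c\in C$ mapping to $\omega$. Multiplying $(x,1)$ and $(1,c)$ gives a map $E_k(2)\to(X\times C)^\simeq$. It is null-homotopic, because in each factor one of the two inputs is the unit. So its image is null-homotopic as well. That image is the map
$$S^{k-1}\simeq E_k(2)\longrightarrow\tau_{\le k-1}\big(E_k(m+1)_{h\Sigma_{m+1}}\big)$$
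in which one disc travels around the other $m$.

This map lifts to $E_k(m+1)$. If $m\ge1$, we may forget all the discs except the travelling one and one other. This turns the lift into a map of degree $\pm1$ to $S^{k-1}$. So the class in $\pi_{k-1}$ is nonzero, a contradiction.

Thus $\mathfrak z(f)$ lies over the full subcategory of $F$ on the unit. This subcategory is a point, since the unit is initial. By 1.3.2,
$$\mathfrak z(f)\simeq\Omega^k\big(\mathrm{Map}_{\mathcal O}(C,F),f\big).$$
This is contractible by the last assertion of 2.3.5. ///

**2.3.7.** Let $\varepsilon:F\to[1]$ be the map in $\mathcal O$ which sends $\emptyset$ to $0$ and all other objects to $1$. Define
$$B'=B\times_{[1]}F,$$
with projections $q:B'\to B$ and $f:B'\to F$.

**2.3.8. Lemma.** *Restriction along $q$ is an equivalence $Z(B)\to\mathfrak z(q)$.*

*Proof.* The functor $\varepsilon$ has a right adjoint section, given by $0\mapsto\emptyset$ and $1\mapsto\omega$. The unit of this adjunction lies over the identity of $[1]$. Pulling back to $B$, we get a section $s$ of $q$ and a natural transformation $h:\mathrm{id}\to sq$ such that $qh$ is the identity.

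After the components of $h$ are inverted, $h$ becomes an equivalence by 1.1.2(b). Then $s$ is inverse to $q$. So $q$ is the localization of $B'$ at these components.

Since $\mathcal V$ is cartesian closed, $X\times B'\to X\times B$ and all its powers are also localizations. Therefore maps $X\times B\to B$ in $\mathcal O$ are the same as maps $g:X\times B'\to B$ in $\mathcal O$ which invert the arrows $(\mathrm{id}_x,h_b)$. If $g$ restricts to $q$ on $B'$, then
$$g(\mathrm{id}_x,h_b)\simeq g(x,1)\otimes q(h_b),$$
which is invertible. So the two objects have the same universal property. ///

**2.3.9.** *Proof of Theorem 2.3.1.* Centralizers preserve limits in the target, so
$$Z(B')=\mathfrak z(q)\times_{\mathfrak z(B'\to[1])}\mathfrak z(f).$$
We identify the three terms.

- By 2.3.8, $\mathfrak z(q)=Z(B)$.
- Since $[1]$ is a symmetric monoidal poset, $\mathfrak z(B'\to[1])=[1]$.
- Since $\Lambda\ne\{0\}$, the arrow $\emptyset\to\omega$ is in the image of $f$. So $\mathfrak z(f)=*$ by 2.3.6.

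Thus $Z(B')$ is the fibre of $Z(B)\to[1]$ over $0$. By 2.3.4, this is $Z(T)$.

The monoid $Z(T)$ acts on $B$ over $\Lambda$. Hence it acts on $B'$, trivially on the factor $F$. This action gives a map $Z(T)\to Z(B')$ in $\mathrm{Alg}(\mathcal O)$, whose underlying map is the equivalence just found. ///

### 2.4 The realization theorem

The following statement is Theorem 1.

**2.4.1. Corollary.** *An object $A\in\mathrm{Alg}(\mathcal O)$ is the center of an object of $\mathcal O$ if and only if it admits a $\sharp$-algebra structure.*

*Proof.* A center has the form $RM$ by 2.2.2, so it is a $\sharp$-algebra. Conversely, a $\sharp$-algebra has the form $RM$ by 2.2.3. It is then the center of a small diagram by 2.2.2, and so of a single object by 2.3.1. ///

**2.4.2.** In particular $A^\sharp$ is always a center. So every $(k+1)$-uply monoidal $n$-category is the kernel of a split map $Z(B)\to G$, namely $A^\sharp\to *^\sharp$.

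## 3. Constructing examples

### 3.1 Entries which are centers

The next statement is Theorem 2(a).

**3.1.1. Corollary.** *If $k\le2$, or if $n\le k$ in the finite case, then every object of $\mathrm{Alg}(\mathcal O)$ is a center.*

*Proof.* The spaces $E_1(m)$ are discrete, and the spaces $E_2(m)$ are aspherical. So in all the listed cases the spaces of the operad $E$ are $k$-truncated. Then $\mathrm{Aut}(E)$ is $k$-truncated, and $G$ is contractible. The unit $A\to A^\sharp$ is therefore an equivalence, and every $A$ is a $\sharp$-algebra. ///

**3.1.2.** For example, every braided monoidal category is the Drinfeld center of a monoidal category. Every braided monoidal $2$-category is the center of a monoidal $2$-category. Every $3$-uply monoidal $n$-category has the form $Z(Z(B))$ for a monoidal $n$-category $B$.

For arbitrary $k$, apply the case of the first row to $\mathbf B^{k-1}A$. This shows that every $(k+1)$-uply monoidal $n$-category is $\Omega^{k-1}Z(B)$ for some monoidal $(n+k-1)$-category $B$. So the obstruction found below comes entirely from asking that $B$ be connected in the lower dimensions.

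### 3.2 Entries which are not centers

**3.2.1.** The group $O(k)$ acts on $E_k$, and hence on $\mathcal O$ and on $\mathrm{Alg}(\mathcal O)$. It twists the monoidal structure and leaves the underlying $n$-category unchanged. For $A\in\mathrm{Alg}(\mathcal O)$, let
$$o_A:O(k)\longrightarrow\mathrm{Alg}(\mathcal O)^\simeq$$
be the orbit map.

**3.2.2. Lemma.** *Suppose that $A$ is a center and that its space of invertible objects is contractible. Then $o_A$ is zero on $\pi_j$ for all $j\ge k+1$.*

*Proof.* Write $A=Z(B)$. The center is characterized by a universal property in $\mathcal O$. So the map $Z:\mathcal O^\simeq\to\mathrm{Alg}(\mathcal O)^\simeq$ is equivariant for automorphisms of $\mathcal O$. Therefore $o_A$ is the composite of $Z$ with the orbit map of $B$.

By 1.3.3, $Z$ factors through the space of unpointed $(n+k)$-categories. The component of $\mathbf B^kB$ in that space is the classifying space of $\mathrm{Aut}(\mathbf B^kB)$. Its $(k+1)$-fold loop space is the space of invertible objects of $Z(B)$, which is contractible. ///

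**3.2.3.** We now construct an $A$ for which $o_A$ is large. Let $S$ be $E_{k+1}(2)\simeq S^k$, replaced by its $n$-truncation in the finite case. Let $P$ be the face poset of a triangulation of $S^k$, and let $p:P\to S$ be the canonical functor. Put
$$W=(P\times[1])\amalg_{P\times\{1\}}S .$$
This is an $(\infty,1)$-category lying in $\mathcal V$. It contains $P$ and $S$ as full subcategories. For $\sigma\in P$ and $y\in S$, the space $\mathrm{Hom}_W(\sigma,y)$ is the space of paths from $p(\sigma)$ to $y$. There are no arrows from $S$ to $P$.

The identity component of $\mathrm{Aut}(W)$ is contractible. Indeed, $\mathrm{Aut}(P)$ is discrete. The self-maps of $W$ which restrict to the identity of $P$ and preserve $S$ form the fibre over $p$ of
$$p^*:\mathrm{Map}(S,S)\to\mathrm{Map}(P,S),$$
and $p^*$ is an equivalence.

Let $\mathrm{Free}$ denote the free $(k+1)$-uply monoidal $n$-category. Multiplication of two generators $x,y$ gives a map $S\to\mathrm{Free}(x,y)$. Define
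$$A=\mathrm{Free}(x,y)\amalg_{\mathrm{Free}(S)}\mathrm{Free}(W).$$
This is graded by $\mathbf N^2$, with $x$, $y$ and $W$ in weights $(1,0)$, $(0,1)$ and $(1,1)$. Its parts of weights $(0,0)$, $(1,0)$ and $(0,1)$ are points. Its part of weight $(1,1)$ is $W$. In particular its space of invertible objects is contractible.

**3.2.4. Lemma.** *For this $A$, suppose that $j\ge2$ and that $\gamma\in\pi_jSO(k)$ is killed by $o_A$. Then the image of $\gamma$ in $\pi_j\mathrm{Aut}(S)$ is zero.*

*Proof.* Let $A_0$ be the underlying $n$-category of $A$, and let $\mathrm{Str}$ be the space of $(k+1)$-uply monoidal structures on $A_0$. The orbit map lifts to $\mathrm{Str}$. The fibre of $\mathrm{Str}\to\mathrm{Alg}(\mathcal O)^\simeq$ is $\mathrm{Aut}(A_0)$. So the class of $\gamma$ in $\pi_j\mathrm{Str}$ comes from $\pi_j\mathrm{Aut}(A_0)$.

On the component of $\mathrm{Str}$ containing the given structure, multiplication of $x$ and $y$ defines a map to $\mathrm{Map}(S,W)$. The identity component of $\mathrm{Aut}(A_0)$ preserves the connected components $\{x\}$, $\{y\}$ and $W$ of $A_0$. It acts on each of them through a contractible group, by 3.2.3. Hence the image of $\gamma$ in $\pi_j\mathrm{Map}(S,W)$ is zero.

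On the other hand, twisting by $g\in O(k)$ precomposes the inclusion $S\to W$ with the action of $g$ on $S$. Since $S$ is a component of $W^\simeq$, this image is the class of $\gamma$ in $\pi_j\mathrm{Aut}(S)$. ///

**3.2.5. Lemma.** *For each $k\ge3$ there are an integer $j$ with $k+1\le j\le2k-2$, and a class $\gamma\in\pi_jSO(k)$ whose image in $\pi_j\mathrm{Aut}(S^k)$ is nonzero.*

*Proof.* The group $SO(k)$ acts on $S^k$ fixing a point. The induced map to the homotopy groups of the based self-equivalences is $J:\pi_jSO(k)\to\pi_{j+k}(S^k)$. Unreduced suspension maps $\mathrm{Aut}(S^k)$ to the based self-equivalences of $S^{k+1}$. So it suffices to find $\gamma$ with $\Sigma J(\gamma)\ne0$. We use the notation and tables of [To].

*The case $k=3$.* Let $\rho:S^3\to SO(3)$ be the double cover. Then $J(\rho)$ generates $\pi_6(S^3)$. Take $\gamma=\rho\eta$, so $j=4$. Then $J(\gamma)=\nu'\eta$, whose suspension is nonzero in $\pi_8(S^4)$.

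*The case $k=4$.* Let $\lambda:S^3\to SO(4)$ be left quaternionic multiplication, so that $J(\lambda)$ is the Hopf map. Take $\gamma=\lambda\eta^2$, so $j=5$. Then $\Sigma J(\gamma)=\nu_5\eta^2$, which is nonzero in $\pi_{10}(S^5)$.

*The case $k\ge5$.* Put $m=\lfloor(k-1)/2\rfloor\ge2$ and $j=4m-1$. Then $k+1\le j\le2k-3$. After inverting $2$, the quotient $SO(2i+3)/SO(2i+1)$ is a $(4i+3)$-sphere. So $\pi_jSO(2m+1)\to\pi_jSO$ is onto after inverting $2$. The image of the stable $J$-homomorphism in degree $4m-1$ has order divisible by $3$ [Ad]. Hence some class from $SO(2m+1)\subset SO(k)$ has nonzero stable image under $J$. ///

The next statement is Theorem 2(b).

**3.2.6. Corollary.** *Let $k\ge3$, and in the finite case let $n\ge3k-2$. Then the object $A$ of 3.2.3 is not a center.*

*Proof.* Take $j$ and $\gamma$ from 3.2.5. In the finite case $j+k\le n$, so the map
$$\pi_j\mathrm{Map}(S^k,S^k)\to\pi_j\mathrm{Map}(S^k,\tau_{\le n}S^k)$$
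is injective. Thus in both cases $\gamma$ is nonzero in $\pi_j\mathrm{Aut}(S)$. By 3.2.4, $o_A$ does not kill $\gamma$. Since $j\ge k+1$, Lemma 3.2.2 shows that $A$ is not a center. ///

It follows that $G$ is not contractible in these cases. So the $(k+1)$-uply monoidal structure does not account for everything that is present on a center.

### 3.3 Hochschild cohomology

For a small stable $\infty$-category $\mathcal C$, let $HH(\mathcal C)$ be the $E_2$-ring spectrum of natural endomorphisms of the identity functor. In this setting the passage from diagrams to single objects can be done by successive gluing. The following statement is Theorem 3.

**3.3.1. Theorem.** *For every $E_2$-ring spectrum $A$ there is a small stable $\infty$-category $\mathcal C$ with $HH(\mathcal C)\simeq A$ as $E_2$-rings.*

*Proof.* An action of the monoidal category $\mathrm{Perf}(A)$ on $\mathcal C$ gives an $E_2$-map $A\to HH(\mathcal C)$. We construct a sequence of fully faithful $A$-linear functors
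$$\mathcal C_0=\mathrm{Perf}(A)\subset\mathcal C_1\subset\mathcal C_2\subset\cdots$$
between idempotent complete stable categories. Write $a_i:A\to HH(\mathcal C_i)$ for the structure maps.

Given $\mathcal C_i$, choose a poset $P$ and a localization $p:P\to\mathcal C_i$. Since $\mathcal C_i$ has a zero object, its classifying space is contractible, and hence so is $|P|$. Precomposition with $p$ is fully faithful, so $HH(\mathcal C_i)\simeq\mathrm{Nat}(p,p)$. Here and below $\mathrm{Nat}$ denotes a spectrum.

Let $\mathcal D$ be the category of compact objects in $\mathrm{Fun}(P^{op},\mathrm{Mod}_A)$, and let $y:P\to\mathcal D$ be the $A$-linear Yoneda functor. The spectrum of maps from $y(\sigma)$ to $y(\tau)$ is $A$ whenever $\sigma\le\tau$. Extend $p$ to an exact $A$-linear functor $\varphi:\mathcal D\to\mathcal C_i$, with $\varphi y=p$.

Let $\mathcal C_{i+1}$ be the category of triples $(d,c,\varphi d\to c)$. Embed $\mathcal C_i$ in it as the triples with $d=0$. Define $t:P\to\mathcal C_{i+1}$ by $t(\sigma)=(y(\sigma),p(\sigma),\mathrm{id})$, and let $u:p\to t$ be the evident transformation. The formula for maps in a comma category gives
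$$\mathrm{Nat}(t,t)\simeq\mathrm{Nat}(y,y)\simeq A^{|P|}\simeq A,\qquad u_*:\mathrm{Nat}(p,p)\xrightarrow{\ \simeq\ }\mathrm{Nat}(p,t).$$

An endomorphism of the identity functor commutes with $u$. So the restriction map $HH(\mathcal C_{i+1})\to HH(\mathcal C_i)$ factors as
$$HH(\mathcal C_{i+1})\longrightarrow\mathrm{Nat}(t,t)\xrightarrow{\ u^*\ }\mathrm{Nat}(p,t)\simeq HH(\mathcal C_i).$$
The composite of $a_{i+1}$ with the first arrow is an equivalence, as one sees by evaluating at any element of $P$. So on homotopy groups $a_{i+1}$ is injective, and the restriction map has the same image as $a_i$. The tower $\{\pi_*HH(\mathcal C_i)\}$ is therefore pro-isomorphic to the constant tower $\pi_*A$.

Let $\mathcal C$ be the union of the $\mathcal C_i$. The inclusions are fully faithful, so $HH(\mathcal C)=\lim_iHH(\mathcal C_i)$. By the Milnor sequence, the $E_2$-map $A\to HH(\mathcal C)$ is an equivalence. ///

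**3.3.2.** If $A$ is rational, then $\mathcal C$ is a dg category over $\mathbf Q$, and $HH(\mathcal C)$ is its usual Hochschild complex. The operad $E_2$ is rationally formal [Tam], so every Gerstenhaber algebra over $\mathbf Q$ is the cohomology of an $E_2$-algebra. Hence every Gerstenhaber algebra over $\mathbf Q$ is the Hochschild cohomology of a small dg category.

## References

[Ad] J. F. Adams, On the groups $J(X)$, IV, *Topology* 5 (1966).

[BD1] J. Baez, J. Dolan, Higher-dimensional algebra and topological quantum field theory, *J. Math. Phys.* 36 (1995).

[BD2] J. Baez, J. Dolan, Categorification, *Contemp. Math.* 230 (1998).

[BK] C. Barwick, D. Kan, Relative categories: another model for the homotopy theory of homotopy theories, *Indag. Math.* 23 (2012).

[BM] M. Batanin, M. Markl, Crossed interval groups and operations on the Hochschild cohomology, *J. Noncommut. Geom.* 8 (2014).

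[BS] C. Barwick, C. Schommer-Pries, On the unicity of the theory of higher categories, *J. Amer. Math. Soc.* 34 (2021).

[BW] P. Boavida de Brito, M. Weiss, Spaces of smooth embeddings and configuration categories, *J. Topol.* 11 (2018).

[DH] W. Dwyer, K. Hess, Long knots and maps between operads, *Geom. Topol.* 16 (2012).

[DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, The Witt group of non-degenerate braided fusion categories, *J. reine angew. Math.* 677 (2013).

[Fr] J. Francis, The tangent complex and Hochschild cohomology of $E_n$-rings, *Compos. Math.* 149 (2013).

[Ge] T. Geiß, The oriented Freudenthal suspension theorem, arXiv:2610.38949.

[GH] D. Gepner, R. Haugseng, Enriched $\infty$-categories via non-symmetric $\infty$-operads, *Adv. Math.* 279 (2015).

[GHK] D. Gepner, R. Haugseng, J. Kock, $\infty$-Operads as analytic monads, *Int. Math. Res. Not.* (2022).

[HA] J. Lurie, *Higher Algebra* (2017).

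[Ha] R. Haugseng, Rectification of enriched $\infty$-categories, *Algebr. Geom. Topol.* 15 (2015).

[Hei] H. Heine, Stable homotopy theory of higher categories, arXiv:2605.05195.

[Hen] A. Henriques, What Chern–Simons theory assigns to a point, *Proc. Natl. Acad. Sci. USA* 114 (2017).

[Ke] J. Lurie, *Kerodon*, §6.3.

[Ko] M. Kontsevich, Operads and motives in deformation quantization, *Lett. Math. Phys.* 48 (1999).

[KZ] L. Kong, H. Zheng, Drinfeld center of enriched monoidal categories, *Adv. Math.* 323 (2018).

[La] F. W. Lawvere, *Functorial semantics of algebraic theories*, thesis, Columbia University (1963).

[MS] E. Meir, M. Szymik, Drinfeld centers for bicategories, arXiv:1412.4487.

[Nu] J. Nuiten, On straightening for Segal spaces, *Compos. Math.* 160 (2024).

[Pl] J. Płonka, On a method of construction of abstract algebras, *Fund. Math.* 61 (1967).

[Re] C. Rezk, A Cartesian presentation of weak $n$-categories, *Geom. Topol.* 14 (2010).

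[Si] C. Simpson, On the Breen–Baez–Dolan stabilization hypothesis for Tamsamani's weak $n$-categories, arXiv preprint (1998).

[Ta] Z. Tamsamani, Sur des notions de $n$-catégorie et $n$-groupoïde non strictes via des ensembles multi-simpliciaux, *K-Theory* 16 (1999).

[Tam] D. Tamarkin, Formality of chain operad of little discs, *Lett. Math. Phys.* 66 (2003).

[Th] J. Thomas, Kontsevich's Swiss cheese conjecture, *Geom. Topol.* 20 (2016).

[To] H. Toda, *Composition methods in homotopy groups of spheres*, Ann. of Math. Studies 49 (1962).

[Wi] T. Willwacher, M. Kontsevich's graph complex and the Grothendieck–Teichmüller Lie algebra, *Invent. Math.* 200 (2015).
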